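# A shorter proof of the classification of arithmetically exceptional rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Müller and Saxl determined the indecomposable rational functions over number fields which permute the projective line over infinitely many residue fields. We give a much shorter proof of their theorem, including the minimal fields of definition. The classification of exceptional almost simple groups is replaced by an argument with root subgroups and Castelnuovo's inequality. The existence proofs need no class field theory.

## 1. Introduction

Schur asked in 1923 which integer polynomials permute $\mathbb Z/p\mathbb Z$ for infinitely many primes $p$. Fried showed that they are built from linear and Dickson polynomials [Fri70], and later treated rational functions of prime degree [Fri78]. The general case was settled in [GMS03].

**Definition 1.1.** Let $K$ be a number field. A function $f\in K(X)$ is *arithmetically exceptional* if its reduction permutes the projective line over infinitely many residue fields of $K$. Two functions are *equivalent* if they differ by composition with linear fractional functions over $K$.

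Let $A$ and $G$ be the Galois groups of $f(X)-t$ over $K(t)$ and $\bar K(t)$. Let $Z\to\mathbb P^1$ be the geometric Galois closure, $g$ its genus, and $T=(e_1,\dots,e_r)$ its tuple of ramification indices. For a pair $(G,T)$ which occurs, $K_{\min}$ denotes a minimal field over which it occurs. The dihedral group of order $k$ is written $D_k$.

**Theorem 1.2** (Guralnick–Müller–Saxl). *Let $f\in K(X)$ be indecomposable and arithmetically exceptional, of degree $n>1$.*

*(a) If $g=0$, then $K_{\min}=\mathbb Q$ and one of the following holds.*

1. *$n\ge3$ is prime, $G=C_n$, $T=(n,n)$, and $f$ is equivalent to $X^n$ or a Rédei function.*
2. *$n\ge5$ is prime, $G=D_{2n}$, $T=(2,2,n)$, and $f$ is equivalent to a Dickson polynomial.*
3. *$n=4$, $G=C_2^2$, $T=(2,2,2)$.*

*(b) If $g=1$, then $n=p$ or $p^2$ for an odd prime $p$, and $n\ge5$. We have $G=V\rtimes C_m$ with $V$ elementary abelian of order $n\equiv1\pmod m$. Here $m=2,3,4,6$ and $T=(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, respectively. The function is induced by an isogeny of elliptic curves, and by an endomorphism if $m>2$. Moreover:*

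1. *If $n=p^2$, then $K_{\min}=\mathbb Q$.*
2. *If $n=p$ and $m>2$, then $K_{\min}=\mathbb Q(\zeta_m)$.*
3. *If $n=p$ and $m=2$, then $K_{\min}=\mathbb Q$ exactly for $p\in\{5,7,11,13,17,19,37,43,67,163\}$.*

*(c) If $g>1$, the possibilities are these.*

| | $n$ | $G$ | $T$ | $g$ | $K_{\min}$ |
|---|---|---|---|---|---|
| (i) | 121 | $C_{11}^2\rtimes\mathrm{GL}_2(3)$ | (2,3,8) | 122 | $\mathbb Q(\sqrt{-2})$ |
| (ii) | 25 | $C_5^2\rtimes S_3$ | (2,3,10) | 6 | $\mathbb Q$ |
| (iii) | 25 | $C_5^2\rtimes P$ | (2,2,2,4) | 51 | $\mathbb Q(\sqrt{-1})$ |
| (iv) | 25 | $C_5^2\rtimes D_{12}$ | (2,2,2,3) | 26 | $\mathbb Q$ |
| (v) | 9 | $C_3^2\rtimes D_8$ | (2,2,2,4); (2,2,2,2,2) | 10; 19 | $\mathbb Q$ |
| (vi) | 28 | $\mathrm{PSL}_2(8)$ | (2,3,7); (2,3,9); (2,2,2,3) | 7; 15; 43 | $\mathbb Q$ |
| (vii) | 45 | $\mathrm{PSL}_2(9)$ | (2,4,5) | 10 | $\mathbb Q$ |

*Here $P$ is a Sylow $2$-subgroup of the subgroup of index $2$ in $\mathrm{GL}_2(5)$.*

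The memoir [GMS03] contains the only proof we know of. Recent work such as [Fan26] concerns Galois closures of genus at most one over finite fields. We keep the framework of the memoir, namely Fried's criterion and the O'Nan–Scott theorem, and make four main changes.

* **Lie type.** The memoir classifies exceptional actions by an induction through the families of simple groups. We show directly that a point stabilizer covers the Weyl group and contains a subfield subgroup. It is then too small for Castelnuovo's inequality.
* **Product and diagonal actions.** Short comparisons of fixed point ratios suffice. We do not need the genus zero theorems of Aschbacher, Shih, Magaard or Guralnick–Neubauer.
* **Affine actions.** Each character of the translation group gives a curve of genus at most one. From the literature on affine genus zero groups we need only the numerical statement (Q6) below. The memoir quotes more: Neubauer's full list of groups and types, and a preprint for characteristic $2$. It also runs a computer search.
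* **Existence.** The Weil pairing replaces class field theory and Kamienny's theorem. We also construct (c)(ii), (iv) and (v), which the memoir takes from Müller [Mül99].

The proof still uses the classification of finite simple groups. Outside the quoted results it needs no computer. We do not reprove the memoir's separate classification of exceptional almost simple groups, which Theorem 1.2 no longer requires.

Several ideas are borrowed. Lemma 3.1 develops the descent lemmas of [GMS03, §3.3]. The arguments for alternating and sporadic groups, the exceptionality of a factor in a product action, and the uses of rigidity follow [GMS03]. The constant $1/85$ is from [GT90], and comparing the genus of a product action with that of a factor goes back to [GN95]. Neftin and Zieve [NZ24] applied Castelnuovo's inequality to monodromy groups of bounded genus. The connection of (c)(iv) and (v) with elliptic curves is due to Müller.

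## 2. Arithmetic–geometric preparation

### 2.1 Exceptional cosets and branch cycles

The group $A$ is primitive on the set $\Omega$ of the $n$ roots, and $G$ is transitive and normal. A coset $xN$ of a transitive group $N$ normalized by $x$ is *exceptional* if each of its elements has exactly one fixed point. The average number of fixed points on $xN$ is $1$, so "at least one" or "at most one" suffices. Equivalently, $x$ fixes no $N$-orbit on $\Omega\times\Omega$ other than the diagonal [FGS93]. In particular $N$ is not doubly transitive.

By [Fri78], $f$ is arithmetically exceptional if and only if $xG$ is exceptional for some $x\in A$. Fix such an $x$.

There are inertia generators $\sigma_i$ of order $e_i$ which generate $G$ and have product $1$. The absolute Galois group of $K$ permutes the branch points. Call $\sigma_i$ and $\sigma_j$, with $i\neq j$, *twins* if they generate $A$-conjugate subgroups. Call $\sigma_i$ *isolated* if it has no twin. Then its branch point is rational, and some element of $xG$ normalizes $\langle\sigma_i\rangle$.

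We also use the branch cycle argument [Völ96, Lemma 2.8]. At a rational branch point, the Galois group acts on the $G$-classes of inertia generators by taking powers, through the cyclotomic character.

### 2.2 The genus formula

Put $\kappa=\sum(1-1/e_i)-2$, so that $2g-2=\kappa|G|$. The smallest positive values of $\kappa$ are $\frac1{42},\frac1{24},\frac1{20},\frac1{18},\frac1{15}$. They belong to $(2,3,7)$, $(2,3,8)$, $(2,4,5)$, $(2,3,9)$, $(2,3,10)$, and all other positive values exceed $\frac1{14}$. For $r\ge4$ the smallest are $\frac16$ and $\frac14$, for $(2,2,2,3)$ and $(2,2,2,4)$.

For a class function $\psi$ on $G$ write
$$\langle\psi\rangle=\sum_{i=1}^r\frac1{e_i}\sum_{j=1}^{e_i-1}\psi(\sigma_i^j),\qquad\text{so that}\quad\langle1\rangle=2+\kappa .$$
By Riemann–Hurwitz, the curve attached to a transitive $G$-set $\Delta$ has genus $1+\frac12(\kappa|\Delta|-\langle\mathrm{fix}_\Delta\rangle)$. For $\Omega$ this gives
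$$\langle\mathrm{fix}\rangle=\kappa n+2,\qquad\text{that is,}\qquad\langle\mathrm{fix}-1\rangle=\kappa(n-1).\tag1$$
Let $\mathrm{fpr}=\mathrm{fix}/n$, and let $\varphi$ be its maximum on $G\setminus\{1\}$.

**Lemma 2.1.** *Suppose $\kappa>0$.*

*(a) We have $\kappa<\varphi(2+\kappa)$. Thus $\varphi>1/85$. If $\varphi\le1/49$, then $T=(2,3,7)$ and $G$ is perfect.*

*(b) Every nontrivial constituent $\chi$ of the permutation character satisfies $\langle\chi\rangle=\kappa\chi(1)$. So two transitive $G$-sets whose characters differ by such constituents have the same genus.*

*(c) We have $(1-\varphi)\kappa n<2|G_\omega|$ for $\omega\in\Omega$.*

*Proof.* Part (a) follows from (1). For (b), the multiplicity of $\chi$ in $H^1(Z,\mathbb C)$ is $\kappa\chi(1)-\langle\chi\rangle$. It vanishes because $Z/G_\omega$ has genus $0$.

A $G$-orbit of size $nd$ on $\Omega\times\Omega$ corresponds to a curve of bidegree $(d,d)$ in $\mathbb P^1\times\mathbb P^1$. Its genus is at most $(d-1)^2$. Summing over the orbits gives
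$$\kappa n^2-\langle\mathrm{fix}^2\rangle\le\sum2d(d-2)\le2n|G_\omega|-4n .$$
Since $\langle\mathrm{fix}^2\rangle\le\varphi n(\kappa n+2)$, part (c) follows. ∎

### 2.3 Descent

**Lemma 2.2.** *Let $Z\to\mathbb P^1$ be a $G$-cover with $\bar K(Z)$ Galois over $K(t)$. Let $H<G$ be core-free and self-normalizing, with $\mathrm{Aut}(G)$-stable class, and let $Z/H$ have genus $0$. Suppose that $|G:H|$ is odd, or that some rational branch point has exactly one unramified preimage in $Z/H$. Then $Z/H\to\mathbb P^1$ is given by some $f\in K(X)$.*

*Proof.* The normalizer of $H$ in $\mathrm{Gal}(\bar K(Z)|K(t))$ supplements $G$ and meets it in $H$. Its fixed field is a $K$-form of $Z/H$. This form has a divisor of odd degree, so it is rational. ∎

### 2.4 Quoted results

* **(Q1)** A nonabelian finite simple group has a class of involutions stable under all automorphisms [FGS93, 12.1].
* **(Q2)** Consider a primitive almost simple group of Lie type over $\mathbb F_q$, with $q\ge8$ and socle not of type $\mathrm{PSL}_2$. Its nontrivial elements have $\mathrm{fpr}\le4/(3q)$ [LS91].
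* **(Q3)** Let $X$ be a simple adjoint algebraic group in characteristic $p$ and $F$ a Steinberg endomorphism, not of type $A_1(2)$, $A_1(3)$ or ${}^2B_2(2)$. A finite subgroup containing $O^{p'}(X^F)$ lies between $O^{p'}(X^{F^k})$ and $X^{F^k}$ for some $k$ [BGL77].
* **(Q4)** An irreducible subgroup of $\mathrm{GL}_k(p)$ generated by transvections is special linear, symplectic, or (for $p=2$) orthogonal or symmetric [McL67, McL69]. In each case the vectors spanning the centres of its transvections form one orbit.
* **(Q5)** If $g_1,\dots,g_r$ have product $1$ and generate $J\le\mathrm{GL}(U)$, then $\sum\operatorname{codim}C_U(g_i)\ge\operatorname{codim}C_U(J)+\operatorname{codim}C_{U^*}(J)$ [Sco77].
* **(Q6)** A primitive affine genus zero group with $G''\ne1$ has degree $2^e$ ($e\le6$), $9$, $27$, $81$, $25$, $125$, $49$ or $121$. In degrees $81$ and $125$ we have $r=3$. This is [MSW12, Table 1], a computer-assisted completion of [GT90, Neu93].
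* **(Q7)** An elliptic curve over $\mathbb Q$ with a rational isogeny of prime degree $p\ge5$ exists exactly for the primes listed in Theorem 1.2(b) [Maz78].

We also use the O'Nan–Scott theorem and standard subgroup lists. These are the lists for groups of rank one and for linear groups of dimension at most $6$ [BHR13, Giu07, HY79], for ${}^3D_4(q)$ [Kle88], and for sporadic groups [At85].

## 3. Group theoretic exceptionality

### 3.1 A covering lemma

Let $xN$ be exceptional, let $y\in xN$ fix $\omega$, and put $H=N_\omega$. For a $y$-invariant section $S=J/J_0$ of $N$ put $S_H=(H\cap J)J_0/J_0$. We say that $H$ *covers* $S$ if $S_H=S$.

**Lemma 3.1.** *(a) We have $C_N(y)\le H$, and every $x$-stable class of $N$ meets $H$.*

*(b) The coset $yS$ is exceptional on the cosets of $S_H$.*

*(c) If the order of $y$ in $\mathrm{Out}(S)$ is a power of a prime $s$, then $|S:S_H|\equiv1\pmod s$. Thus $H$ covers $S$ if $y$ induces an inner automorphism, or if $S$ is an $s$-group on which $y$ has $s$-power order.*

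*Proof.* The centralizer of $y$ fixes the unique fixed point of $y$. An element of a stable class commutes with some member of $xN$. This gives (a).

Elements of $yJ$ fix at most one point of the $J$-orbit of $\omega$, hence exactly one. So they fix at least one $J_0$-orbit in it, hence exactly one. This gives (b).

For (c), some element of $yS$ induces an automorphism of $s$-power order. It has exactly one fixed point, and its other cycles have length divisible by $s$. ∎

### 3.2 Regular subgroups and product structures

Suppose $A$ is not affine. Its socle $N$ is a power of a nonabelian simple group $L$. Let $\mathcal C\subset L$ be a class as in (Q1).

If $A$ has a regular minimal normal subgroup, then $G$ contains one, say $L^k$. The stable class $\mathcal C^k$ has no fixed points, contrary to Lemma 3.1(a). So $N$ is the only minimal normal subgroup, $N\le G$, and $xN$ is exceptional. Either $A$ is almost simple, or one of the following holds.

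*Diagonal action.* Here $N_\omega$ is a product of full diagonal subgroups over blocks of $k\ge2$ components. If $k=2$, then $\Omega=L^t$, and $\mathcal C^t$ is an $A_\omega$-invariant orbit of $N_\omega$. Hence $k\ge3$.

*Product action.* Here $\Omega=\Delta^t$ and $A\le A_1\wr S_t$, where $A_1$ is primitive on $\Delta$ with socle $L$. Take a cycle of $x$ on the coordinates, of length $k$. The fixed points of $y\in xN$ on these coordinates correspond to those of $y^k$ on $\Delta$. As $y$ varies, $y^k$ runs through a coset of $L$. So $A_1$ contains an exceptional coset of $L$.

For the rest of Section 3, $A$ is almost simple with socle $L$, and $H=L_\omega$.

### 3.3 Alternating and sporadic groups

Let $L=A_k$ with $k\ne6$, and take $y$ to be a transposition. Then $H$ is the maximal subgroup $C_L(y)$, so $\Omega$ consists of pairs. But $y$ fixes several pairs.

Let $L$ be sporadic or the Tits group. Then $|\mathrm{Out}\,L|=2$, so $n$ is odd by Lemma 3.1(c). Except in $M_{12}$, $HN$ and the Tits group, some outer involution has a centralizer which is maximal of even index. In those three groups Lemma 3.1(a) shows that $H$ contains $A_5$, contains $A_{10}$, or has order divisible by $15$, respectively. No maximal subgroup of odd index does so.

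Thus none of these groups occurs.

### 3.4 Groups of Lie type

For $q=p^a$ put $q_1=p^{a_1}$, where $a_1$ is the $2$-part of $a$. If $q\le113$, then $q=q_1$ unless $q\in\{8,27,32,64\}$. In these four cases $q=q_1^3$ or $q_1^5$.

**Proposition 3.2.** *Let $L$ be of Lie type over $\mathbb F_q$ with $q\le113$, and not of type $\mathrm{PSL}_2$. Then $q\in\{8,27,32,64\}$. Either $L$ is $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$ with $q=8,32$, or $H$ lies in a subfield subgroup over $\mathbb F_{q_1}$.*

*Proof.* Exclude the four groups named, and postpone ${}^3D_4(q)$. Let $L_1$ be the subgroup generated by the root elements over $\mathbb F_{q_1}$. By (Q3) it suffices to show that $H$ contains an $\mathrm{Aut}(L)$-conjugate of $L_1$.

In Steps 1–4, $L$ is untwisted or of type ${}^2A$, ${}^2D$, ${}^2E_6$, and $x$ preserves root lengths. Let $\hat D$ be the group of diagonal automorphisms, and put $D=\hat D\cap L$. Choose $y\in xL$ to be a product of a diagonal, a field and a graph automorphism $\gamma$. We may still multiply $y$ by elements of $D$. Roots and the Weyl group $W$ are the relative ones.

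*Step 1: $H$ covers $W$.* A $\gamma$-orbit of at most two simple reflections generates a $2$-group or $S_3$. Lemma 3.1(c) applies to both.

For triality, $H$ covers $C_W(\gamma)=\langle-1\rangle\times S_3$, which supplements $O_2(W)=2^{1+4}$. Let $c\in S_3$ have order $3$. Both $c$ and $\gamma$ act without fixed points on $O_2(W)/\langle-1\rangle$. So this group is generated by the centralizers of $\gamma c$ and $\gamma c^{-1}$. These automorphisms are induced by elements of $yH$, so $H$ covers both centralizers.

*Step 2: good roots.* For a root $\alpha$ put $J_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. Identify $U_\alpha/U_\alpha'$ with $F=\mathbb F_q$ or $\mathbb F_{q^2}$, and let $F_1$ be $\mathbb F_{q_1}$ or $\mathbb F_{q_1^2}$ accordingly. Call $\alpha$ *good* if $H$ contains a $\hat D$-conjugate of $J_\alpha(q_1)$.

Suppose that $y$ induces a field automorphism on $J_\alpha$ and that $D$ induces all of $F^*$. We claim that $\alpha$ is good. If $p=2$, then $y$ has $2$-power order on the $2$-groups $U_{\pm\alpha}(q_1)$, so they lie in $H$.

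If $p$ is odd, then $H\cap U_\alpha(q_1)$ covers $\mathbb F_p\subset F_1$. Also $H$ covers the cyclic Sylow $2$-subgroup of the quotient $F^*$ of $D$. This subgroup generates the ring $F_1$. So $H\cap U_\alpha(q_1)$ covers the Frattini quotient $F_1$ of $U_\alpha(q_1)$. The same holds for $-\alpha$, which proves the claim.

By Step 1 the set of good roots is $W$-invariant. If all simple roots are good we are done, since $\hat D$ rescales the simple root groups independently.

*Step 3: the general case.* If $L$ is untwisted with one root length, adjust $y$ by $D$ so that Step 2 applies to the highest root.

Otherwise $\gamma=1$. If $D=\hat D$, take $y$ to be a field automorphism. Next let $L$ be $B_l$ with $l\ge3$, ${}^2E_6$, or $\mathrm{PSU}_k$ with $k\ge6$. Let $\alpha,\beta$ be the simple roots on the multiple bond. The coroots of these roots and their neighbours rescale $U_\alpha/U_\alpha'$ and $U_\beta/U_\beta'$ independently. So we can choose $y$ such that Step 2 applies to both.

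*Step 4: the remaining classical groups.* These are $C_l$ and ${}^2D_l$ (including $\mathrm{PSU}_4$) with $q$ odd, and $\mathrm{PSU}_k$ with $k\in\{3,5\}$ dividing $q+1$. If $q\ne q_1$, then either $q=27$ and $\hat D/D$ is a $2$-group, or $L=\mathrm{PSU}_5(64)$. In both cases $|\hat D:\hat D(q_1)|$ is prime to $|\hat D:D|$, so $y$ can be chosen to normalize $L_1$. By Lemma 3.1(b) we may assume $q=q_1$, and we must show that $H=L$.

For $C_l$, apply Step 2 to a short root. The short root groups generate $L$, as $q$ is odd.

For the unitary groups we have $q>2$. By Step 2, a long root subgroup $J=\mathrm{SU}_2(q)$ fixes the fixed point of some $y$ normalizing $J$. The fixed points of the other elements of $yN_L(J)$ lie in the same $N_L(J)$-orbit, so $J$ fixes these too. Now take $y$ to be a diagonal times a field automorphism with respect to an orthonormal basis. Then $H$ contains the group $\mathrm{SU}_2(q)$ of every coordinate plane.

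These groups generate $\mathrm{SU}_k(q)$. By induction it suffices to show that they move any unit vector to a basis vector. If the norms of two nonzero coordinates have nonzero sum, we can make one of them zero. If there are several nonzero coordinates but no such pair, then $p=2$ and at least three have equal norm. Scaling two of them by an element of $\mathbb F_q\setminus\{0,1\}$ produces such a pair.

For ${}^2D_l$ with $l\ge4$, return to the original $y$. It normalizes a Levi factor of type ${}^2A_3$, which lies in $H$ by the case just treated. This factor has roots of both lengths, so Step 1 gives $H=L$.

*Step 5: the other groups and automorphisms.* In a Ree group, $y$ can be taken to centralize $L_1$.

If $x$ interchanges root lengths, take $y$ to be a power of the special endomorphism. For $p=2$ it has $2$-power order on two opposite Sylow $2$-subgroups of $L_1$, so $L_1\le H$. For $p=3$, the group $H\cap G_2(3)$ has odd index in $G_2(3)$. It contains ${}^2G_2(3)$, which is maximal of even index, so $G_2(3)\le H$. Also $O_2(D)\le H$, and $L_1\le H$ follows as in Step 2.

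Finally let $L={}^3D_4(q)$, with $y$ a field automorphism. Then $G_2(p)\le H$. By [Kle88], $H$ lies in a conjugate of $G_2(q)$ or of ${}^3D_4(q^{1/s})$, where $s\ne3$ is prime. The unipotent elements of type $D_4(a_1)$ form a single class [Spa82] which misses $G_2(q)$, so Lemma 3.1(a) excludes that group. The argument of Step 2 shows that $H$ contains the subgroup $\mathbb F_{q_1}$ of a long root group, which excludes $s=2$. ∎

### 3.5 The groups $\mathrm{PSL}_2(q)$

**Proposition 3.3.** *If $L=\mathrm{PSL}_2(q)$ with $q=p^a\ge7$, then one of the following holds.*

*(a) $q$ is an odd square, and $\Omega$ consists of the pairs of points of $\mathbb P^1(\mathbb F_q)$. If $a=2$, then $G=L$.*

*(b) $p\le3$, $a>1$ is odd, and $\Omega$ consists of the pairs of conjugate points in $\mathbb F_{q^2}\setminus\mathbb F_q$. If $a$ is prime, then $G=L$.*

*(c) $H=\mathrm{PSL}_2(q_0)$ and $q=q_0^s$, with $q_0>2$ and $s$ an odd prime. If $s=3$, then $p=3$.*

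*Proof.* Double transitivity excludes the Borel subgroup. By [Giu07], $H$ is a torus normalizer or a subfield subgroup, unless $q=p$ and $H\in\{A_4,S_4,A_5\}$, or $q=p^2$ and $H=A_5$.

If $q=p$, let $y$ generate a torus of $\mathrm{PGL}_2(p)$. This shows that $H$ has elements of both orders $(p\pm1)/2$. Only $S_4<\mathrm{PSL}_2(7)$ qualifies, and that action is doubly transitive.

Let $q$ be a square. By Lemma 3.1(c), $H$ contains the Sylow $2$-subgroup of a split torus if $p$ is odd, and a four-group if $p=2$. This excludes $A_5$ for odd $p$, and the nonsplit torus normalizer. If $H=\mathrm{PGL}_2(\sqrt q)$, then $\Omega$ consists of sublines. Those meeting a given subline in exactly one point form an invariant suborbit, which is impossible.

Let $H$ be a torus normalizer, and consider any coset of $L$ in $xG$. Let $\phi$ be its field part, with fixed field $\mathbb F_{q_0}$. Unless $\phi$ has even order and the diagonal part is nontrivial, the coset contains $\phi$ or $\phi\tau$. Here $\tau$ is an involution in $\mathrm{PGL}_2(q_0)\setminus\mathrm{PSL}_2(q_0)$.

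Both $\phi$ and $\phi\tau$ fix at least two pairs in $\mathbb P^1(\mathbb F_{q_0})$. This gives (a). They fix at least $q_0(q_0-1)/2$ and $(q_0-1)/2$ conjugate pairs, respectively. So in the nonsplit case every such coset has $q_0=2$, or has $q_0=3$ and a nontrivial diagonal part. This gives (b).

If $p\ne3$, the elements of order $3$ form one class, so some $y$ centralizes one of them. This $y$ has $3$-power order on the cyclic Sylow $3$-subgroup containing that element. Hence $3\nmid n$, which excludes $s=3$ in (c). ∎

We record some fixed point numbers. In (a) and (b), elements of $\mathrm{PGL}_2(q)$ of order greater than $2$ fix at most one pair. An involution of $L$ fixes $(q+1)/2$ pairs in (a). In (b) it fixes $q/2$ pairs if $p=2$ and $(q+3)/2$ if $p=3$. No nontrivial element of $A$ fixes more than $q$ pairs in (a), or more than $(q+3)/2$ in (b).

In (c) we have $n>q^2$, and $\mathrm{fix}(h)\le|C_L(h)|<q^{3/2}$ for $h\ne1$. Together with (Q2) this gives:

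**Corollary 3.4.** *Nontrivial elements of $A$ have $\mathrm{fpr}\le1/5$. If $n<48$, then $(L,n)$ is $(\mathrm{PSL}_2(8),28)$ or $(\mathrm{PSL}_2(9),45)$.*

## 4. Genus $0$ condition

If $\kappa\le0$, then $G$ is solvable or $A_5$. By Section 3, therefore, $\kappa>0$ unless $A$ is affine.

### 4.1 Almost simple groups

Suppose $\varphi\le1/6$. Lemma 2.1(c) gives $n<58|G_\omega|$ if $\kappa\ge1/24$. If $T=(2,3,7)$, then $G=L$ and it gives $n<101|H|$. In either case
$$|L|<58\,|H|^2\,|\mathrm{Out}\,L|.\tag2$$

**Groups other than $\mathrm{PSL}_2(q)$.** By (Q2) and Lemma 2.1(a) we have $q\le113$. So Proposition 3.2 applies, and $\varphi\le1/6$.

Consider the subfield case. Let $d$ be the dimension of the algebraic group, halved for Ree groups, and put $\delta=|\hat D:D|$. Then $|H|<q^{d/3}$ and $|L|>\frac78q^d/\delta$. So (2) gives $q^{d/3}<67\,\delta\,|\mathrm{Out}\,L|$. For $q\in\{8,27,32,64\}$ this holds only for $\mathrm{PSL}_3(8)$. There $|H|=168$ and $n=98112>58\cdot168\cdot6$, contrary to (2).

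Now let $L=\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$ with $q=8,32$. Let $\Lambda$ be its doubly transitive set of size $q^2+1$ or $q^3+1$. We claim that $G_\omega$ is intransitive on $\Lambda$. For $\mathrm{Sz}(q)$ we have $G=L$, since $|\mathrm{Out}\,L|$ is prime, and $q^2+1\nmid|H|$. For $\mathrm{PSU}_3(q)$ the order of $H$ is even by (Q1). So it is prime to the divisor $19$ or $331$ of $q^3+1$, and so is $|G_\omega|$.

By Lemma 2.1(b), $\Lambda$ has genus $0$. Nontrivial elements of $G$ fix at most $2$, respectively $q+1$, of its points. Thus (1) gives $\kappa\le2/(q^2-1)$, which forces $T=(2,3,7)$ and $G=\mathrm{PSU}_3(8)$. But then $\langle\mathrm{fix}_\Lambda\rangle\le\frac12+6+\frac{12}7<\frac{513}{42}$, a contradiction.

**Case (c) of Proposition 3.3.** If $q>27$, then $\varphi<1/6$, and (2) gives $q_0^{3s-6}<58a$. This is false. If $q=27$, then $n=819$. Elements of prime order fix at most $13$ points, and those in $L$ at most $9$. Lemma 2.1(a) gives first $G=L$ and then a contradiction.

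**Cases (a) and (b).** We have $\varphi<1/85$ if $q\ge625$ in (a) or $q\ge128$ in (b). If $q=81$, then $\varphi\le1/41$ and $7\nmid|G|$, so $T=(2,3,8)$. Elements of order $3$ fix no pair, so $\langle\mathrm{fpr}\rangle\le(\frac12+\frac78)/41<\kappa$, contrary to (1).

In the other cases $G=L$. Let $j$ be the number of fixed points of an involution, and put $\nu=\sum_{2\mid e_i}1/e_i$. By (1),
$$\nu/\kappa\ge(n-1)/(j-1).$$
The right side is $q+2$ in (a). In (b) it is $9$, $25$, $33$ for $q=8$, $27$, $32$. The types with $\nu/\kappa\ge9$ are:

| $T$ | (2,3,7) | (2,3,8), (2,4,5) | (2,4,6) | (2,3,9), (2,3,10), (2,2,2,3) |
|---|---|---|---|---|
| $\nu/\kappa$ | 21 | 15 | 11 | 9 |

So $q=8$ or $9$. The element orders in these two groups leave exactly (c)(vi) and (c)(vii).

### 4.2 Diagonal action

Let $h\in G$ and $J\le N$, with $\langle J,J^h\rangle$ semiregular. If $h$ fixes both $\omega$ and $\omega^u$, where $u\in J$, then $u^h=u$. Hence $\mathrm{fpr}(h)\le1/|J:C_J(h)|$.

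Any product of two components is semiregular, since $k\ge3$. So $\mathrm{fpr}(h)\le1/|L|$ if $h$ moves a component. Any other $h\ne1$ with a fixed point acts nontrivially on all components of some block. The centralizer in $L$ of a nontrivial automorphism has index at least $10$, as one sees from the simple groups of degree at most $9$. So such an $h$ has $\mathrm{fpr}(h)\le1/100$.

By Lemma 2.1(a), $L=A_5$ and $T=(2,3,7)$. An element of order $7$ has a $7$-cycle on the components, and three consecutive ones do not form a block. So it has $\mathrm{fpr}\le60^{-2}$. Then $\langle\mathrm{fpr}\rangle\le\frac7{360}+\frac1{3600}<\frac1{42}$, a contradiction.

### 4.3 Product action

Put $\ell=|\Delta|\ge28$. Let $I$ be a nontrivial $G$-orbit of coordinates, or any two coordinates if there is no such orbit. The quotient $\Delta^I$ has genus $0$. Replace $G$ by its image on this set and put $t=|I|$. We still have $\kappa>0$.

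Let $u$ be the fixed point ratio on $\Delta\times I$. We claim that $\mathrm{fpr}(h)\le u(h)/3$ whenever $h\ne1$ fixes some coordinate. If $h$ fixes all coordinates, then $\mathrm{fpr}(h)$ is the product and $u(h)$ the mean of $t$ numbers. Each of these is $1$ or at most $1/5$, and not all are $1$, so the claim holds. If $h$ moves $k\ge2$ coordinates, then $\mathrm{fpr}(h)\le(k+1)\ell^{-k/2}u(h)$, and it holds again.

Suppose $G$ fixes both coordinates. Then $\langle u\rangle=\kappa+2/\ell$, so $\kappa<1/\ell$. Thus $T=(2,3,7)$ and $\ell=28$. Each $\sigma_i$ is nontrivial in both coordinates, so $\langle\mathrm{fpr}\rangle\le\frac1{98}+\frac2{784}<\kappa$, a contradiction.

So $G$ is transitive on $I$. By Lemma 2.1(b), the curves of $\Delta\times I$ and $I$ have the same genus. The covering between them has nonabelian monodromy, so this genus is $0$. Hence $\langle u\rangle=\kappa+2/(t\ell)$ and $\langle1-\mathrm{fpr}_I\rangle=2-2/t$. An element moving every coordinate has $\mathrm{fpr}\le\ell^{-\lceil t/2\rceil}$. Therefore
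$$\kappa<\frac13\Bigl(\kappa+\frac2{t\ell}\Bigr)+\Bigl(2-\frac2t\Bigr)\ell^{-\lceil t/2\rceil}.$$
For $t\ge3$ this gives $\kappa<1/42$. For $t=2$ it gives $1/24\le\kappa<2/\ell$, since $G$ is not perfect. So $\ell=28$ or $45$, and $T$ is $(2,3,8)$, $(2,4,5)$ or $(2,3,10)$.

The coordinate stabilizer then acts on $\Delta$ with a genus $0$ system of type $(3,3,4)$, $(2,5,5)$ or $(3,3,5)$. But $\mathrm{P\Gamma L}_2(8)$ has no elements of order $4$ or $5$. For $\ell=45$, only $(2,3,8)$ satisfies $\kappa<2/\ell$, and the indices on $\Delta$ sum to $30+30+32\ne88$. So product actions do not occur.

### 4.4 Affine action

Now $G=V\rtimes H$ and $A=V\rtimes M$, where $M$ is irreducible on the $\mathbb F_p$-space $V$. Take $x\in M$. Exceptionality says that no element of $xH$ has eigenvalue $1$. Consequently:

**(E)** *If $y\in xH$ normalizes $J\le H$, then $y$ fixes no $J$-orbit of nonzero vectors in a $\langle J,y\rangle$-invariant section of $V$ or $V^*$.*

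#### 4.4.1 The case $g\le1$

If $g=0$, then $G\le\mathrm{PGL}_2(\mathbb C)$, so $V$ is $C_p$ or $C_2^2$. Discarding doubly transitive groups leaves the groups and types of (a).

If $g=1$, the translations of $Z$ lying in $G$ form a normal subgroup of $A$. It is nontrivial, since $G$ is not regular, so it equals $V$. Thus $n=p$ or $p^2$, and $H=C_m$ with $m$ and $T$ as in (b). Every subgroup of $H$ is normal in $M$, so $H$ is semiregular on $V\setminus\{0\}$ and $n\equiv1\pmod m$. The cases $n=3,4$ are doubly transitive.

From now on $\kappa>0$.

#### 4.4.2 Preliminaries

Write $\sigma_i(u)=h_iu+v_i$, and let $\mathrm{cyc}$ count cycles on $V$. Then
$$\sum\mathrm{cyc}(\sigma_i)=(r-2)n+2.\tag3$$
A *derangement* is an element without fixed points. Its cycles have length divisible by $p$, so $\mathrm{cyc}(\sigma)=\mathrm{cyc}(\sigma^p)/p$.

**Lemma 4.1.** *$H$ contains no $\mathbb F_p$-transvection.*

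*Proof.* Otherwise the transvections generate a normal subgroup of $M$. It is a direct product of irreducible groups generated by transvections, acting on the summands of a decomposition $V=\bigoplus V_j$. Consider the sums $\sum u_j$, where $u_j\in V_j$ spans the centre of a transvection. By (Q4) they form a single orbit of this subgroup. It is $M$-invariant, contrary to (E). ∎

For $0\ne\lambda\in V^*$ put $Y_\lambda=Z/VH_\lambda$. Each $\mu\in V^*$ fixed by $H_\lambda$ extends to a homomorphism $VH_\lambda\to\mathbb F_p$ which is trivial on $H_\lambda$. So $\mu$ defines a cyclic cover of $Y_\lambda$. Evaluation on an inertia generator at $Q\in Y_\lambda$ is a linear form $v_Q$ in $\mu$, and $\mu$ ramifies at $Q$ exactly when $v_Q(\mu)\ne0$.

If $\sigma_i$ is a derangement, then $v_i\notin(h_i-1)V$. So some $\lambda$ fixed by $h_i$ has $\lambda(v_i)\ne0$, and this $\lambda$ is ramified.

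**Lemma 4.2.** *Either $Y_\lambda$ has genus $1$ and $\lambda$ is unramified, or $Y_\lambda$ has genus $0$ and $\lambda$ ramifies at exactly two points. In the second case, for odd $p$, there is no $\mathbb F_p$-plane in $V^*$ whose nonzero vectors all have stabilizer $H_\lambda$.*

*Proof.* The characters of $G$ induced from the nonzero multiples of $\lambda$ are constituents of the permutation character. By Lemma 2.1(b), the cyclic cover has the same genus as $Y_\lambda$. Now apply Riemann–Hurwitz.

A plane as stated would give $p+1$ covers with two branch points each, every branch point being shared by $p$ of them. But $p\nmid2(p+1)$. ∎

**Lemma 4.3.** *Suppose $\sigma_1$ is a derangement. Then $p$ is odd. If $p=3$, then $\sigma_1$ is isolated and $-1\notin H$.*

*Proof.* If $\sigma_1$ is isolated, some $y\in xH$ multiplies the class of $v_1$ in $V/(h_1-1)V$ by a scalar in $\mathbb F_p^*$. This scalar is not $1$. So $p\ne2$, and for $p=3$ we have $-y\notin xH$. It remains to exclude twin derangements $\sigma_1,\sigma_2$ for $p\le3$. Put $o=\mathrm{cyc}/n$, so that $\sum(1-o(\sigma_i))=2-2/n$.

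Let $p=3$. The twins contribute at least $4/3$ to this sum and every other $\sigma_i$ at least $1/3$. So $r=3$, and $\sigma_3$ has a fixed point and is isolated. By (E) no power of $h_3$ is a reflection, so its nontrivial powers have $\mathrm{fpr}\le1/9$. If $e_1>3$, then $o(\sigma_1)\le2/9$ and $o(\sigma_3)\le5/9$. If $e_1=3$, then $o(\sigma_1)=1/3$, $e_3\ge4$ and $o(\sigma_3)\le1/3$. Both cases contradict (3).

Let $p=2$, so that $\varphi\le1/4$. Call an element *special* if it has order $3$ and $n/4$ fixed points. Then $o\le5/8$ for involutions, $o=1/2$ for special elements, and $o\le3/8$ for all other nontrivial elements. By (E), an isolated $\sigma_i$ is not special.

If $r\ge4$, these bounds force $r=4$, $e_1=e_2=2$ and $o(\sigma_3)+o(\sigma_4)>1$. As $\kappa>0$, exactly one of $\sigma_3,\sigma_4$ is special, and it is isolated. This is a contradiction.

If $r=3$, then $o(\sigma_1^2)+o(\sigma_3)=1+2/n$. So each of $\sigma_1^2$ and $\sigma_3$ is special or an involution. Then $\sigma_3$ is isolated, hence an involution. As $\kappa>0$, the element $\sigma_1^2$ is special. So $\sigma_3$ has four fixed points, and $n\le16$. A Sylow $3$-subgroup $J$ of $H$ now has a unique orbit of length $9$, or is transitive on $[V,J]\setminus\{0\}$. Some $y\in xH$ normalizes $J$, contrary to (E). ∎

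In 4.4.3 and 4.4.4, $H$ is irreducible. It is nonabelian, since otherwise $\mathrm{fix}\le1$, contrary to (1). So (Q6) applies. Let $\mathbb F_q=\mathrm{End}_H(V)$ and $e=\dim_{\mathbb F_q}V\ge2$, and put $d_i=\dim_{\mathbb F_q}C_V(h_i)$. Apply (Q5) to $V$ and to the affine representation of $G$ on $V\oplus\mathbb F_q$. This gives
$$\sum d_i\le(r-2)e,\quad\text{with strict inequality if no }\sigma_i\text{ is a derangement.}\tag4$$
If $r=3$, no $h_i$ is scalar.

#### 4.4.3 Dimension two

Here $q\in\{3,4,5,7,8,9,11\}$, since $\mathrm{GL}_2(2)$ is transitive on the nonzero vectors.

Suppose first that $\sigma_1$ is a derangement. Irreducible subgroups of $\mathrm{GL}_2(3)$ contain $-1$, so Lemmas 4.2 and 4.3 give $q=p\ge5$. We have $\mathrm{cyc}(\sigma_1)\le p$ and $\mathrm{cyc}(\sigma_i)\le p(p+1)/2$, so (3) forces $r=3$. By Lemma 4.1, $h_1$ has a second eigenvalue, of order $k\ge2$. Then $\mathrm{cyc}(\sigma_1)=1+(p-1)/k$.

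Elements of order at least $3$ have at most $p(p+2)/3$ cycles. So by (3) we may take $\sigma_2$ to be an involution, and
$$\mathrm{cyc}(\sigma_3)-1=\tfrac12p(p-1)-\tfrac1k(p-1)\ge\tfrac12(p-1)^2 .$$
By (4), $d_3=0$. So the left side is at most $(p^2-1)/3$ if $h_3$ has no eigenvalue $-1$, and at most $(p-1)(p+2)/4$ otherwise. Hence $p=5$, $k=2$ and $e_3=3$. This is **(c)(ii)**.

Now suppose that no $\sigma_i$ is a derangement. Then $Z\to Z/V$ is unramified, so $Z/V$ has genus greater than $1$. By Lemma 4.2, *every line of $V^*$ is fixed pointwise by a nontrivial element of $H$.*

Let $\rho=\langle\epsilon\rangle$, where $\epsilon$ is $1$ on elements whose linear part has eigenvalue $1$, and $0$ elsewhere. Then (1) becomes
$$\rho=(q+1)\kappa.\tag5$$
If $r=3$, at most one $h_i$ has eigenvalue $1$, by (4). By (E), $H$ is intransitive on the nonzero vectors. So its image $\bar H$ in $\mathrm{PGL}_2(q)$ is dihedral, or else $q\ge5$ is odd and $\bar H$ is $A_4$, $S_4$ or $A_5$.

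*Case 1: $H$ normalizes a nonsplit torus.* Identify $V^*$ with $\mathbb F_{q^2}$ and put $C=H\cap\mathbb F_{q^2}^*$. An element $z\mapsto u\bar z$ has square $N(u)$, and it has a fixed vector exactly when $N(u)=1$. All $q+1$ such involutions lie in $H$. The norm defines a homomorphism $H\to\mathbb F_q^*$, which is not surjective because $H$ is intransitive. Let $k$ of the $h_i$ lie outside $C$. Then $k\ge2$ is even, and $\rho$ is at most the sum of the corresponding $1/e_i$.

* If $r\ge5$, then (5) forces $q=3$ and $T=(2,2,2,2,2)$.
* If $r=k=4$, the norms have product $1$, so at least two $h_i$ are not involutions. Then $\kappa\ge1/2$ and $\rho\le3/2$, contrary to (5).
* If $r=4$ and $k=2$, then (5) gives $q=5$ with $T=(2,2,2,3)$, or $q=3$ with $T=(2,2,2,4)$.
* Let $r=3$, with $h_1,h_2\notin C$. If neither is an involution, then $\kappa\ge1/6$ and $\rho\le1/2$, contrary to (5). So let $e_1=2$ and $e_2=2j\ge4$. Then $j$ is a proper divisor of $q-1$, and $C=\langle h_3\rangle$ has order $j(q+1)$. Thus $q\ge5$ and $(q+1)\kappa\ge1>\rho$, a contradiction.

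In the surviving cases all norms are $1$, so $H=D_{2(q+1)}$. These are **(c)(iv)** and **(c)(v)**.

*Case 2: $H$ is monomial and $q>3$.* All $q-1$ antidiagonal involutions lie in $H$, so the nonzero vectors on the two axes form one orbit. By (E), $x$ moves this pair of axes. Hence $\bar H$ is a four-group, and $q+1\le6$. So $q=5$, and $H$ is generated by six reflections. It is the group $P$ of order $16$.

All $e_i$ are $2$ or $4$, and reflections are not squares. If $k$ of the $h_i$ are reflections, (5) gives $\kappa=k/12$. This forces $k=3$ and $T=(2,2,2,4)$, which is **(c)(iii)**.

*Case 3: $\bar H$ is $A_4$, $S_4$ or $A_5$.* Here $-1\in H$.

For $q=5$, the group $H$ contains $P$ and hence all scalars. So it is transitive, a contradiction.

For $q=7$, each line is the axis of a reflection of order $3$, so $H$ contains all scalars. Intransitivity gives $H=C_3\times\mathrm{SL}_2(3)$. This maps onto $C_3^2$, so three of the $e_i$ are divisible by $3$, and $\kappa\ge1/6$. Since $8\kappa=\rho\le2+\kappa$, we get $r=3$. A reflection contributes $2/3$ to $\rho$, an element of order $6$ at most $1/3$, and other elements nothing. So (5) forces both $T=(3,6,6)$ and $\kappa=1/6$, which is absurd.

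For $q=9$ we have $10\kappa\le2+\kappa$. If $r\ge4$, then $T=(2,2,2,3)$. The three involutions are reflections, since $\bar H$ is not dihedral, so the determinants do not multiply to $1$. Thus $r=3$, and at most one $e_i$ is less than $4$. An $h_i$ without eigenvalue $1$ contributes at most $3/8$ to $\rho$, and at most $1/4$ if its order is $4$ or $5$. So $\rho\le13/8$, and $T$ is $(2,4,*)$ or $(2,5,*)$. Then $\rho\le9/8$, leaving $(2,4,5)$, $(2,4,6)$ and $(2,5,5)$. In each of these $h_1$ has determinant $-1$ and the others have determinant $1$, a contradiction.

For $q=11$, the group $A_4$ is regular on the lines, which is excluded. For $A_5$, the reflections of order $5$ yield all scalars, and $H$ is transitive. So $\bar H=S_4$, which is transitive on the lines, and therefore $H=\mathrm{GL}_2(3)$. Its reflections are not proper powers. If $k$ of the $h_i$ are reflections, then $\kappa=k/24$. This forces $k=1$ and $T=(2,3,8)$, which is **(c)(i)**.

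#### 4.4.4 Dimension at least three

We show that this case does not occur. We may replace $M$ by $\langle H,x\rangle$. If $M$ is imprimitive on $V$, the stabilizer in $H$ of a summand acts on it irreducibly and nontrivially. By (E) it is intransitive on the nonzero vectors. So either $n=125$ and $H\le C_2\wr S_3$, or $n=81$ and $H\le D_8\wr C_2$. If $M$ is primitive, the characteristic subgroups of $H$ act homogeneously.

*Suppose $n\ne81$ and $M$ is primitive.* The homogeneous quasisimple subgroups of $\mathrm{GL}_k(2)$, $k\le6$, are transitive on the nonzero vectors or appear in the following table. The table also lists the only possible nonabelian $O_s(H)$.

| $A_5$ | $\mathrm{PSU}_4(2)$ | $A_8$ | $A_7$ | $3.A_6$ | $\mathrm{SL}_3(2)$ | $3^{1+2}$ |
|---|---|---|---|---|---|---|
| 5, 10 | 27, 36 | 28, 35 | 7, 21, 35 | 18, 45 | 7, 7, 7, 42 | 9, 9, 9, 9, 27 |

The entries are the orbit lengths. In each case some length occurs only once, contrary to (E). For $n=27$ and $125$, the only intransitive possibility for a component is $\Omega_3(5)$.

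Unless that component occurs, $C=F^*(H)$ is cyclic and self-centralizing, hence irreducible. Then $M\le\Gamma\mathrm L_1(n)$ and $|H:C|=e$. If $q=2$, we may take $x\in\mathbb F_n^*$. Its commutator with an element of $H$ inducing the Frobenius map is $x^{\pm1}$, so $x\in H$, which is absurd.

So $e=3$ and $q\in\{3,4,5\}$. Let $k\ge2$ of the $h_i$ lie outside $C$. Their orders are divisible by $3$, and (1) gives $(q^2+q+1)\kappa\le2k/3$. This forces $k=2$ and $r=3$, with the third $e_i$ equal to $2$ or $4$. But $2$-elements of $\mathbb F_{q^3}^*$ are scalar, a contradiction.

*The remaining groups for $n=125$.* If $\Omega_3(5)\trianglelefteq M$, then $M\le C_4\times\mathrm{SO}_3(5)$. The only cosets of $\Omega_3(5)$ without eigenvalue $1$ are those of the scalars of order $4$, so $H\le C_2\times A_5$. In the imprimitive case $H\le C_2\times S_4$. Affine maps with linear part in one of these groups have the following numbers of cycles:
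$$\det=1:\quad65,45,35,29,25,13,9,7;\qquad\quad\det=-1:\quad75,63,33,23,15 .$$
Three of these must sum to $127$, with determinants multiplying to $1$. The only solution is $75+23+29$. These elements have fixed points and $d_i=2,0,1$, contrary to (4).

*The case $n=81$.* Here $q=3$ and $e=4$. We first show that $-1\in H$. This is clear if $O_2(H)\ne1$. Otherwise $F^*(H)$ is $A_5$, $A_6$ or $C_5$. The first two have a unique orbit of length $20$. In the last case $H=C_5\rtimes C_4$ has normalizer $\pm H$, and $-H$ contains an element with eigenvalue $1$.

By Lemma 4.3 there is no derangement, so $\sum d_i\le3$. An isolated $\sigma_i$ has $d_i\ne1,3$, by (E) applied to $\langle h_i,-1\rangle$. The Jordan forms of nonscalar elements with no transvection among their powers give the following cycle numbers.

| $d$ | number of cycles |
|---|---|
| 2 | 45 (an involution), or at most 33 |
| 1 | 42, or at most 24 |
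| 0 | 23, 21 (square $-1$), 17, or at most 14 |

Three of these must sum to $83$, so the $\sigma_i$ are not all twins. If two twins have $d=1$, the sum exceeds $83$ or is at most $71$. Otherwise the only solution is $45+21+17$. The centralizers of these elements in $\mathrm{End}(V)$ have dimensions $8$, $8$ and at least $4$. But (Q5), applied to $\mathrm{End}(V)$, bounds the total by $18$.

#### 4.4.5 Reducible $H$

Write $V=V_1\oplus\dots\oplus V_s$ with irreducible summands, and suppose $s\ge2$. Let $\pi_1$ and $\pi'$ be the permutation characters of $G$ on $V_1$ and on $V/V_1$. Apply Lemma 2.1(b) to $\pi_1-1$, to $\pi'-1$ and to their product. This gives
$$\langle(\pi_1-1)(\pi'(1)-\pi')\rangle=0=\langle(\pi'-1)(\pi_1(1)-\pi_1)\rangle .$$
If no $\sigma_i$ is a derangement, all terms are nonnegative, so they vanish. Then every nontrivial power of every $\sigma_i$ has exactly one fixed point, contrary to (1).

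So we may assume that $\sigma_1$ is a derangement on $V_1$, and $p$ is odd. Choose $\lambda_1\in V_1^*$ fixed by $h_1$ with $\lambda_1(v_1)\ne0$. By the last assertion of Lemma 4.2, no other summand is isomorphic to $V_1$. Hence $M$ permutes the $V_j$ transitively.

For $j>1$ choose $0\ne\lambda_j\in V_j^*$ in an $h_1$-cycle of length prime to $p$. Put $\lambda=\sum\lambda_j$, and let $U$ be the span of the $\lambda_j$. The vectors of $U$ with all coordinates nonzero have stabilizer $H_\lambda$. They span $U$, and $\lambda_1$ ramifies on $Y_\lambda$. So $Y_\lambda$ has genus $0$, and each of these vectors ramifies at exactly two points.

The nonzero forms $v_Q$ span $U^*$ and are linearly dependent, so there are at least $s+1$ of them. Each is nonzero on a proportion at least $(p-2)/(p-1)$ of those vectors. Hence $(s+1)(p-2)\le2(p-1)$, so $p=3$ and $s\le3$.

By Lemma 4.3, $\sigma_1$ is isolated, so it is a derangement on every $V_j$. We may then choose all $\lambda_j$ as we chose $\lambda_1$. If $s=3$, the resulting form is nonzero on $3/4$ of the vectors, and the count fails. So $s=2$.

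Some $y\in xH$ has eigenvalue $-1$, as in the proof of Lemma 4.3. If $y$ interchanged $V_1$ and $V_2$, it would be conjugate to $-y$ and have eigenvalue $1$. So $x$ preserves both summands. Over a finite extension of $K$, the function $f$ then has an arithmetically exceptional factor with primitive geometric group on $V_1$. Its degree is a power of $3$, and one of its branch cycles is a derangement. By 4.4.1–4.4.4 it is cyclic of degree $3$. Then $H=1$, a contradiction.

This proves the assertions of Theorem 1.2 about $n$, $G$ and $T$. The values of $g$ follow from $2g-2=\kappa|G|$.

## 5. Dickson polynomials and Rédei functions

Let $T=(n,n)$. If the branch points are rational, so are their preimages, and $f$ is equivalent to $X^n$. Otherwise move both pairs to $\pm\alpha$, with $\alpha^2\in K$ and $f(\alpha)=\alpha$. Put $\lambda=(X-\alpha)/(X+\alpha)$. Then $\lambda\circ f=c\lambda^n$ for a constant $c$. So $f$ differs from the Rédei function $\lambda^{-1}\circ X^n\circ\lambda$ by a linear fractional map. This map is defined over $K$, since both functions are.

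Let $T=(2,2,n)$ with $n\ge5$. The totally ramified point and its preimage are rational. So we may take $f$ to be a monic polynomial without terms of degree $n-1$ and $0$. Over $\bar K$ it is a Chebyshev polynomial up to linear changes, so it is a Dickson polynomial $D_n(a,X)$. The coefficient $-na$ of $X^{n-2}$ shows that $a\in K$.

Over $\mathbb Q$, both $X^n$ and $D_n(1,X)$ have $M=\mathbb F_n^*\ne H$, so they are arithmetically exceptional. For $n=4$, take the duplication map on the $X$-line of $Y^2=X^3-2$. Here $M=\mathrm{GL}_2(2)$ contains an element of order $3$.

## 6. Rational functions with Euclidean ramification type

### 6.1 Necessary conditions

Assume that the branch points are finite. The cyclic cover $Z/V$ has an equation $Y^m=R(t)$, in which the multiplicity of the $i$-th branch point is $m/e_i$. So we may take $R\in K[t]$, and $Z$ is the curve $Y^m=R(f(X))$.

Scale $R$ so that $R(f(X_0))=1$ for some $X_0\in K$. Then $Z\to Z/V$ is an isogeny $E\to E'$ of elliptic curves over $K$ with kernel $V$. It induces $f$ on the quotients by $C_m$.

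If $m=2$, $n=p$ and $K=\mathbb Q$, then (Q7) restricts $p$ as stated. If $m>2$ and $n=p$, then $V$ is one of the two eigenlines of $\zeta_m$ on $E[p]$. A Galois element moving $\zeta_m$ interchanges them, so $\zeta_m\in K$.

For $m>2$ the ring $\mathbb Z[\zeta_m]$ is principal. So $V$ is the kernel of an endomorphism defined over $K$, and $E'\cong E$.

### 6.2 Existence

Let $E$ be an elliptic curve over $K$ with $\mu_m\le\mathrm{Aut}(E)$, and let $p\nmid m$. Let $0\ne V\le E[p]$ be stable under $\mu_m$ and the Galois group. Then $E/\mu_m\to(E/V)/\mu_m$ is a rational function over $K$. It has $G=V\rtimes\mu_m$, and $M$ is generated by $\mu_m$ and the Galois image in $\mathrm{GL}(V)$.

*Degree $p$.* For $m=2$ take a $p$-isogeny over $\mathbb Q$, by (Q7). For $m>2$ take an endomorphism of degree $p$ over $\mathbb Q(\zeta_m)$. By the Weil pairing, the characters on the kernels of this isogeny and of its dual have the cyclotomic character as their product. The latter maps onto $\mathbb F_p^*$. If $p-1>m$, one of the two characters therefore takes a value outside $\mu_m$, and this gives an exceptional coset. If $p-1=m$, then $G$ is doubly transitive and the case does not occur.

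*Degree $p^2$.* For $m=2$ take $Y^2+Y=X^3-X$, whose Galois image is $\mathrm{GL}_2(p)$ for every $p$ [Ser72].

For $m>2$ take $Y^2=X^3+1$ or $Y^2=X^3+X$ over $\mathbb Q$. Choose a Galois element $\gamma$ which moves $\zeta_m$ and fixes $\zeta_p$. The elements of $\gamma\mu_m$ are antilinear on $\mathbb Z[\zeta_m]/p$ and have determinant $1$. So they have square $-1$, and the coset is exceptional. Also $\gamma$ interchanges the eigenlines of $\mu_m$, so $M$ is irreducible and the function is indecomposable.

## 7. Sporadic cases of arithmetic exceptionality

### 7.1 A construction for the affine cases

Let $Y\to\mathbb P^1$ be an $H$-cover with $p\nmid|H|$, and suppose $\bar K(Y)$ is Galois over $K(t)$ with group $\hat A$. An absolutely irreducible two-dimensional module occurs in $H^1(Y,\mathbb F_p)$ with multiplicity $\sum(2-d_i)-4$. This follows from the formula in the proof of Lemma 2.1(b).

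An $\hat A$-stable submodule $V^*$ defines an unramified cover $Z\to Y$. Its group over $\mathbb P^1$ is $V\rtimes H$, and $\bar K(Z)$ is Galois over $K(t)$. For the data found in 4.4.3, the curve $Z/H$ has genus $0$. So Lemma 2.2 gives $f\in K(X)$, and $M$ is the image of $\hat A$ in $\mathrm{GL}(V)$. This $f$ is indecomposable, since $H$ is irreducible.

### 7.2 Case (c)(i)

The element $h_3$ has trace $\pm\sqrt{-2}$, and $h_3^5$ and $h_3^7$ have the opposite trace. By the branch cycle argument, $\sqrt{-2}\in K$.

Conversely let $K=\mathbb Q(\sqrt{-2})$, and let $Y$ be the curve $v^2=u^5-u$. Its automorphism group is $\mathrm{GL}_2(3)$, with type $(2,3,8)$. The space $H^1(Y,\mathbb F_{11})$ is the sum of the two faithful two-dimensional modules. They are distinguished by the trace of $h_3$, so both are $\hat A$-stable.

The determinant of $\hat A$ on $H^1(Y,\mathbb F_{11})$ is the inverse square of the cyclotomic character, which has order $5$. So $5$ divides $|M|$ for one of the two modules. Then $M=H\times C_5$, and a scalar of order $5$ gives an exceptional coset.

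### 7.3 Case (c)(ii)

Let $Z$ be the Fermat quintic, with $G=\mu_5^2\rtimes S_3$ of type $(2,3,10)$. The map $Z/S_3\to Z/G$ is defined over $\mathbb Q$, and $(1:-1:0)$ gives a rational point. The Galois group induces all scalars on $V=\mu_5^2$. A scalar of order $4$ gives an exceptional coset.

### 7.4 Case (c)(iii)

The element $h_4$ has order $4$ and determinant $-1$, so it is scalar. By the branch cycle argument, $\sqrt{-1}\in K$.

Conversely let $K=\mathbb Q(\sqrt{-1})$. Place $h_4$ at $\infty$, and place the reflections at the roots of an irreducible cubic. The reflections anticommute in pairs, so the tuple is unique up to $\mathrm{Aut}(P)$. Hence $\bar K(Y)$ is Galois over $K(t)$.

The module $V^*$ has multiplicity one and is determined by the scalar $h_4$. So it is stable. Some element of $M$ permutes the three classes of reflections cyclically. It then permutes the three orbits of nonzero vectors cyclically, and its coset is exceptional.

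### 7.5 Case (c)(iv)

An elliptic curve $E$ over $\mathbb Q$ with a rational $3$-isogeny and $j\ne0$ has a model $cv^2=(2-b)s^3+(3s+1)^2$ with $b\ne\pm2$. Substituting $u=2+1/s$ and rescaling $v$ gives
$$cv^2=(u-2)(u^3-3u-b).$$
Put $t=u^3-3u$, so that $t-2=(u-2)(u+1)^2$. Let $Y$ be the Galois closure of $E$ over the $t$-line. It is the composite of the $S_3$-cover defined by $u$ and the double cover $\sqrt{(t-2)(t-b)}$. So its group is $D_{12}$, its type is $(2,2,2,3)$, and $E$ is its quotient by a reflection.

Here $H^1(Y,\mathbb F_5)$ consists of two copies of $V^*$, and its irreducible submodules correspond to the lines of $H^1(E,\mathbb F_5)$. Take for $E$ a curve of conductor $50$ with a rational $15$-isogeny. Then there is a stable line. As in 6.2, after possibly replacing $E$ by its $5$-isogenous curve, the character on this line has order $4$. So $M\ne H$.

The normalizer of $H$ is $\Gamma\mathrm L_1(25)$, and its quotient by $H$ permutes the four orbits of nonzero vectors regularly. Hence $f$ is arithmetically exceptional.

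### 7.6 Case (c)(v)

Let $w=t^2+t$ or $w=t+2$, and put $q_\pm=t^2/2\pm\sqrt2\,w$. Let $Y$ be the Galois closure of
$$E:\quad v^4-2tv^2+q_-(t)=0 .$$
The roots are $\pm v_1,\pm v_2$, with $v_i^2=t\pm\sqrt{q_+}$. The group is $D_8$. The inertia is central of order $2$ at $\infty$, and has order $4$ at a common root of $q_+$ and $q_-$. The other roots of $q_+$ give reflections of one class, and those of $q_-$ give the other class. So the two choices of $w$ give the types $(2,2,2,4)$ and $(2,2,2,2,2)$.

The element $(v_1+v_2)/\sqrt2$ is a root of the conjugate quartic, so $\bar{\mathbb Q}(Y)$ is Galois over $\mathbb Q(t)$. The module $V^*$ has multiplicity two in $H^1(Y,\mathbb F_3)$. Its copies correspond to the lines of $H^1(E,\mathbb F_3)$.

Regard the equation of $E$ as a quadratic in $t$. Up to a square, its discriminant is $s^2+4s+2+4\sqrt2$, where $s=\sqrt2/v^2$ for the first $w$ and $s=\sqrt2\,v^2$ for the second. So $E$ is an unramified double cover, over $\mathbb Q(\sqrt2)$, of a quadratic twist of
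$$z^2=s(s^2+4s+2+4\sqrt2).$$
The $3$-division polynomial of this curve is
$$(s+\sqrt2)\bigl(3s^3+(16-3\sqrt2)s^2+(18+8\sqrt2)s-(16+18\sqrt2)\bigr).$$
At the prime $3-\sqrt2$ the coefficients of the cubic have valuations $0,1,2,2$, so the cubic is irreducible. Thus exactly one copy of $V^*$ is stable over $\mathbb Q(\sqrt2)$. By uniqueness it is stable over $\mathbb Q$.

Conjugating $\sqrt2$ interchanges the two classes of reflections, and hence the two orbits of nonzero vectors. This gives an exceptional coset.

### 7.7 Case (c)(vi)

A generating pair of $\mathrm{SL}_2(8)$ is determined up to conjugacy by its two traces and the trace of the product. For orders $2$ and $3$ the traces are $0$ and $1$, and the third can be any element of $\mathbb F_8\setminus\mathbb F_2$. The traces of the elements of order $7$ form one Galois orbit, and so do those for order $9$. So the covers of types $(2,3,7)$ and $(2,3,9)$ exist and are unique.

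On the $28$ cosets of $D_{18}$, elements of order $2,3,7,9$ have index $12,18,24,24$. Those of order $3$ fix one point. So Lemma 2.2 gives functions over $\mathbb Q$. Since $\sigma_3$ is not conjugate to $\sigma_3^2$ in $G$, we have $A=\mathrm{P\Gamma L}_2(8)$. This group permutes the three nontrivial suborbits of $G$ cyclically, so the functions are arithmetically exceptional.

Now pull back the cover of type $(2,3,9)$ along $t=s^3$, with the points of index $3$ and $9$ placed at $0$ and $\infty$. As $G$ is simple, neither $G$ nor $A$ changes. The new type is $(2,2,2,3)$, and Lemma 2.2 applies again.

### 7.8 Case (c)(vii)

Up to conjugacy in $S_6$, a generating triple of $A_6$ of type $(2,4,5)$ has $\sigma_3=(12345)$ and $\sigma_1=(16)(24)$ or $(16)(35)$. The group $\mathrm{Aut}(A_6)$ acts freely on generating triples, so it fuses these two classes. Thus the cover is unique. On the $45$ cosets of a Sylow $2$-subgroup the indices are $20,32,36$. So Lemma 2.2 gives a function over $\mathbb Q$.

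The group $\mathrm{PGL}_2(9)$ does not conjugate $\sigma_3$ to $\sigma_3^2$, so it does not contain $A$. Complex conjugation replaces $(\sigma_1,\sigma_3)$ by $(\sigma_1^{-1},\sigma_3^{-1})$. Conjugating by $(25)(34)$ shows that this interchanges the two $S_6$-classes. So $S_6$ does not contain $A$ either.

Hence $A$ contains $M_{10}$, which is primitive on the $45$ points. Every element of $M_{10}\setminus A_6$ has order $4$ or $8$, so it fixes a point. This coset is therefore exceptional, and the proof of Theorem 1.2 is complete. ∎

## Bibliography

[At85] J. H. Conway et al., *Atlas of Finite Groups*, Oxford, 1985.

[BGL77] N. Burgoyne, R. Griess, R. Lyons, Maximal subgroups and automorphisms of Chevalley groups, *Pacific J. Math.* 71 (1977), 365–403.

[BHR13] J. Bray, D. Holt, C. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge, 2013.

[Fan26] X. Fan, Indecomposable rational functions over finite fields with Galois closure of genus one, arXiv:2608.24744.

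[FGS93] M. Fried, R. Guralnick, J. Saxl, Schur covers and Carlitz's conjecture, *Israel J. Math.* 82 (1993), 157–225.

[Fri70] M. Fried, On a conjecture of Schur, *Michigan Math. J.* 17 (1970), 41–55.

[Fri78] M. Fried, Galois groups and complex multiplication, *Trans. Amer. Math. Soc.* 235 (1978), 141–163.

[Giu07] M. Giudici, Maximal subgroups of almost simple groups with socle PSL(2,q), arXiv:math/0703685.

[GMS03] R. Guralnick, P. Müller, J. Saxl, The rational function analogue of a question of Schur and exceptionality of permutation representations, *Mem. Amer. Math. Soc.* 162 (2003), no. 773; arXiv:math/0201069.

[GN95] R. Guralnick, M. Neubauer, Monodromy groups of branched coverings: the generic case, *Contemp. Math.* 186 (1995), 325–352.

[GT90] R. Guralnick, J. Thompson, Finite groups of genus zero, *J. Algebra* 131 (1990), 303–341.

[HY79] K. Harada, H. Yamaki, The irreducible subgroups of $\mathrm{GL}_n(2)$ with $n\le6$, *C. R. Math. Rep. Acad. Sci. Canada* 1 (1979), 75–78.

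[Kle88] P. Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, *J. Algebra* 115 (1988), 182–199.

[LS91] M. Liebeck, J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, *Proc. London Math. Soc.* 63 (1991), 266–314.

[Maz78] B. Mazur, Rational isogenies of prime degree, *Invent. Math.* 44 (1978), 129–162.

[McL67] J. McLaughlin, Some groups generated by transvections, *Arch. Math.* 18 (1967), 364–368.

[McL69] J. McLaughlin, Some subgroups of $\mathrm{SL}_n(\mathbb F_2)$, *Illinois J. Math.* 13 (1969), 108–115.

[MSW12] K. Magaard, S. Shpectorov, G. Wang, Generating sets of affine groups of low genus, *Contemp. Math.* 572 (2012); arXiv:1108.4833.

[Mül99] P. Müller, Arithmetically exceptional functions and elliptic curves, in *Aspects of Galois Theory*, Cambridge, 1999, 180–201.

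[Neu93] M. Neubauer, On primitive monodromy groups of genus zero and one, I, *Comm. Algebra* 21 (1993), 711–746.

[NZ24] D. Neftin, M. Zieve, Monodromy groups of indecomposable coverings of bounded genus, arXiv:2403.17167.

[Sco77] L. Scott, Matrices and cohomology, *Ann. of Math.* 105 (1977), 473–492.

[Ser72] J.-P. Serre, Propriétés galoisiennes des points d'ordre fini des courbes elliptiques, *Invent. Math.* 15 (1972), 259–331.

[Spa82] N. Spaltenstein, Caractères unipotents de ${}^3D_4(\mathbb F_q)$, *Comment. Math. Helv.* 57 (1982), 676–691.

[Völ96] H. Völklein, *Groups as Galois Groups*, Cambridge, 1996.
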